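# A short proof of the central limit theorem for multi-cut and critical β-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bekerman–Leblé–Serfaty central limit theorem for linear statistics of β-ensembles, including the multi-cut and critical cases. Lagrange interpolation at the particles, together with the conditional law of one particle, shows that smooth linear statistics fluctuate by $O(\log N)$. One integration by parts then gives the theorem. The proof needs fewer derivatives than the original and gives the rate $(\log N)^3/N$ in total variation.

## 1. The theorem

Fix $\beta>0$. Let $(x_1,\dots,x_N)\in\mathbb R^N$ have density proportional to
$$\prod_{i<j}|x_i-x_j|^\beta\prod_j e^{-\beta NV(x_j)/2}.$$
The equilibrium measure $\mu$ is the probability measure minimizing
$$I(\mu)=-\iint\log|x-t|\,d\mu(x)\,d\mu(t)+\int V\,d\mu .$$
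Let $\Sigma$ be its support, and set
$$g(z)=\int\log|z-t|\,d\mu(t),\qquad \zeta=\tfrac12V-g-c_V,\qquad \nu=\sum_j\delta_{x_j}-N\mu .$$
Here $c_V$ is the Euler–Lagrange constant, so that $\zeta=0$ on $\Sigma$ and $\zeta\ge0$ on $\mathbb R$ [ST]. We write $\nu(f)=\int f\,d\nu$. The hypotheses are those of [BLS].

* **(H1)** $V\in C^p(\mathbb R)$ and $\liminf_{|x|\to\infty}V(x)/(2\log|x|)>1$.
* **(H2)** $\Sigma$ consists of disjoint nondegenerate intervals $[\alpha_l^-,\alpha_l^+]$, $l=0,\dots,n$, numbered from left to right. The density of $\mu$ is $S_0\,\Pi\,|\sigma|$, where $S_0$ is continuous and positive on $\Sigma$, $\Pi(x)=\prod_i(x-s_i)^{2k_i}$ for finitely many distinct points $s_i\in\Sigma$, and
$$\sigma(x)=(-1)^{n-l}\prod_{j=0}^n\sqrt{|x-\alpha_j^-|\,|x-\alpha_j^+|}\qquad\text{on }[\alpha_l^-,\alpha_l^+].$$
* **(H3)** $\zeta>0$ on $\mathbb R\setminus\Sigma$.

Let $k=\max_i 2k_i$, with $k=0$ if there are no points $s_i$. Put
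$$Df(x,t)=\frac{f(x)-f(t)}{x-t},\qquad \Xi\psi(x)=-\tfrac12\psi(x)V'(x)+\int D\psi(x,t)\,d\mu(t),$$
with $Df(x,x)=f'(x)$. Let $R_{s,d}\xi$ be the Taylor polynomial of $\xi$ at $s$ of order $d-1$.

**Theorem 1.** *Assume (H1)–(H3), let $\xi\in C^r(\mathbb R)$, and suppose that $p\ge k+4$ and $r\ge k+3$. Suppose also that*
$$\int_\Sigma\frac{\xi(t)\,t^d}{\sigma(t)}\,dt=0\qquad(0\le d\le n-1),\tag{X1}$$
$$\int_\Sigma\frac{\xi(t)-R_{s_i,d}\xi(t)}{\sigma(t)(t-s_i)^d}\,dt=0\qquad(\text{all }i,\ 1\le d\le 2k_i).\tag{X2}$$

**(a)** *There are an open set $U\supset\Sigma$, a constant $c_\xi$ and a function $\psi\in C^\ell(U)$, where $\ell=\min(p-2,r-1)-k\ge2$, such that $\Xi\psi=\xi/2+c_\xi$ on $U$.*

**(b)** *$\nu(\xi)$ converges in law to the Gaussian with mean and variance*
$$m=\Big(1-\frac2\beta\Big)\int\psi'\,d\mu,\qquad v=-\frac2\beta\int\psi\,\xi'\,d\mu .$$

**(c)** *Let $\varepsilon_N=(\log N)^3/N$. If $v>0$, the total variation distance to this Gaussian is $O(\varepsilon_N)$. If $\xi$ is bounded, then $\log\mathbb E\,e^{\tau\nu(\xi)}=m\tau+v\tau^2/2+O(\varepsilon_N)$, locally uniformly in $\tau\in\mathbb R$.*

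Theorem 1 of [BLS] is (a) with $\psi\in C^3$, together with (b), under the assumptions $p\ge3k+6$ and $r\ge2k+4$. These assumptions give $\ell\ge3$, so that theorem is contained in ours.

**Two conventions.** We read the condition "$S_0>0$" of [BLS] as including continuity. Otherwise (H2) would not specify the order of vanishing of the density.

Also, [BLS] displays $\sigma$ without the factor $(-1)^{n-l}$. For one cut this makes no difference. For several cuts the signs must be understood in (X1) and (X2): the inversion formula used in [BLS] requires them, and the statement is false without them. For example, $V=x^4/4-2x^2$ has equilibrium density $\frac{|x|}{2\pi}\sqrt{(x^2-2)(6-x^2)}$ on $\{2\le x^2\le6\}$. If $\xi=\operatorname{sign}x$ near $\Sigma$, then $\int_\Sigma\xi/|\sigma|=0$. But with probability tending to one, $\nu(\xi)$ is an integer with the parity of $N$, so it has no limit law.

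## 2. Previous work and what is new

Johansson [J] proved the theorem for one-cut non-critical polynomial potentials. Shcherbina [S] and Borot–Guionnet [BG1, BG2] treated analytic non-critical potentials, including several cuts.

In the one-cut non-critical case, Lambert–Ledoux–Webb [LLW] and Angst–Herry–Malicet–Poly [AHMP] gave proofs by Stein's method. Both rely on the rigidity theorem of Bourgade–Erdős–Yau [BEY]. For $V\in C^7$, [AHMP] obtains the sharp total variation rate $1/N$ when $\xi\in C^{14}$, and a polynomial rate when $\xi\in C^{1,\gamma}$. Freud weights are treated in [DMP]. To my knowledge, [BLS] contains the only previous proof that covers all of (H1)–(H3).

The difficulty is to show that the quadratic term in the loop equation,
$$A(f)=\iint Df(t,t')\,d\nu(t)\,d\nu(t'),$$
is $o(N)$. Energy estimates give $O(N\log N)$, or $O(N)$ with more care. When $\Xi$ is invertible these bounds can be bootstrapped, but it is not invertible in the multi-cut and critical cases. To reach $o(N)$, [BLS] combines a transport argument with an expansion of the free energy up to $o(N)$. That expansion comes from the large deviation principle for microscopic empirical fields of Leblé–Serfaty [LS].

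The main new step here is a direct proof that $\mathbb E|A(f)|=O(\log^3N)$ (Section 3). It does not involve $\Xi$, so gaps in the support and zeros of the density play no role. It uses no free energy expansion, large deviations, energy estimate, rigidity theorem or bootstrap.

Section 4 proves (a) with one formula valid on all of $U$. This avoids gluing solutions at the edges and lowers the regularity assumptions. Section 5 is the usual integration by parts of [J], in the Stein form used in [LLW, AHMP]. As far as I know, the rates in (c) are new in the critical case and in the non-analytic multi-cut case.

The argument of Section 3 has two sources. Ameur [A] used weighted Lagrange polynomials and the maximum principle to localize the planar Coulomb gas, and Steps 1 and 3 adapt his argument. See [AMR] for related work on Gaussian β-ensembles. Blatt [B] and Totik [T] showed that an upper bound on a polynomial, together with a lower bound on its derivative at its zeros, forces the zeros to be very evenly distributed. Step 4 is in that spirit.

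The proofs below use only textbook analysis and probability. Throughout, $N$ is large, and $C,c>0$ denote constants that do not depend on $N$ or on the configuration.

## 3. Fluctuations are logarithmic

**Proposition 2.** *Let $U\supset\Sigma$ be open and bounded, let $\Omega$ be the event that all $x_j$ lie in $U$, and let $f\in C_c^2(\mathbb R)$. Then $\mathbb P(\Omega^c)\le Ce^{-cN}$, and*
$$\mathbb E|\nu(f)|\le C\log N,\qquad \mathbb E|\nu(f')|\le C\log^2N,\qquad \mathbb E|A(f)|\le C\log^3N .$$

From (H2) we use only that $\mu$ has a bounded density and that $\Sigma$ is a finite union of nondegenerate intervals.

*Proof.* Put $\delta=N^{-2}$. Since $\log(1+a)\le\sqrt a$ for $a\ge0$,
$$g(z)-g(z')\le|z-z'|^{1/2}\int|z'-t|^{-1/2}\,d\mu(t)\le C|z-z'|^{1/2}.$$
Thus $Ng$ varies by $O(1)$ on any disc of radius $\delta$. Also $g(z)=\log|z|+o(1)$ at infinity, so $g$ is bounded below. For a monic polynomial $R$ of degree $N-1$, define
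$$\|R\|=\sup_{z\in\mathbb C}|R(z)|\,e^{-(N-1)g(z)}.$$

**Step 1: a polynomial inequality.** Every such $R$ satisfies
$$1\le\|R\|^\beta\le CN^2\int_\Sigma|R|^\beta e^{-\beta Ng}\,dx.\tag{1}$$

Indeed, $\log|R|-(N-1)g$ is subharmonic on $(\mathbb C\cup\{\infty\})\setminus\Sigma$ and vanishes at $\infty$. By the maximum principle, its supremum is nonnegative and is attained at some $x_*\in\Sigma$. Hence $|R(z)|\le C|R(x_*)|$ for $|z-x_*|\le\delta$. Cauchy's estimate for $R'$ then gives $|R(z)|\ge|R(x_*)|/2$ for $|z-x_*|\le c\delta$. This disc contains an interval of $\Sigma$ of length $c\delta$, and integrating over that interval proves (1).

**Step 2: a comparison polynomial.** Choose $q_1,\dots,q_{N-1}\in\Sigma$ with $\mu((-\infty,q_j])=j/(N-1)$, and let $Q(z)=\prod_j(z-q_j)$. The distribution functions of $\sum_j\delta_{q_j}$ and $(N-1)\mu$ differ by at most $1$, and they agree outside the convex hull $J$ of $\Sigma$. Integration by parts gives
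$$\big|\log|Q(z)|-(N-1)g(z)\big|\le\int_J\frac{dt}{|z-t|}\le C\log N\qquad\text{if }|\operatorname{Im}z|\ge\delta/2.\tag{2}$$
For real $x$ we have $|Q(x)|\le|Q(x+i\delta)|$. Since the supremum defining $\|Q\|$ is attained on $\Sigma$, it follows that $\|Q\|\le N^C$.

**Step 3: the conditional law of one particle.** Let
$$P(z)=\prod_i(z-x_i),\qquad P_j(z)=\prod_{i\ne j}(z-x_i).$$
Given the other particles, $x_j$ has density proportional to $|P_j|^\beta e^{-\beta N(g+\zeta)}$. Since $\zeta=0$ on $\Sigma$, (1) shows that the normalizing constant is at least $cN^{-2}\|P_j\|^\beta$. Since $g$ is bounded below, the conditional density is therefore at most
$$CN^2\left(\frac{|P_j(x)|\,e^{-(N-1)g(x)}}{\|P_j\|}\right)^{\beta}e^{-\beta N\zeta(x)}.\tag{3}$$
This is the only property of the ensemble that the proof uses.

The fraction in (3) is at most $1$. By (H1) and (H3), $\zeta(x)\ge c\log(2+|x|)$ outside $U$. Integrating (3) over $\mathbb R\setminus U$ and summing over $j$ gives $\mathbb P(\Omega^c)\le Ce^{-cN}$.

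The particles are almost surely distinct, so we may define
$$a_j=\frac{Q(x_j)}{P_j(x_j)},\qquad B=\sum_j|a_j|\,\|P_j\|.$$
When $(|a_j|\,\|P_j\|)^\beta$ is integrated in $x_j$ against (3), both $|P_j(x_j)|$ and $\|P_j\|$ cancel. Hence
$$\mathbb E\big[(|a_j|\,\|P_j\|)^\beta\big]\le CN^2\|Q\|^\beta\int_{\mathbb R}e^{-\beta N\zeta}\,dx\le N^C .$$
Since $B^\beta\le N^\beta\sum_j(|a_j|\,\|P_j\|)^\beta$, we conclude that
$$\mathbb E\,B^\beta\le N^C.\tag{4}$$

**Step 4: Lagrange interpolation.** Interpolating $Q$ at the particles, and then comparing leading coefficients, gives
$$Q=\sum_ja_jP_j,\qquad \sum_ja_j=1.$$
By (1), $B\ge\sum_j|a_j|\ge1$. Set $\Lambda=\log(NB)$. By (4), $\mathbb P(\log B>a)\le N^Ce^{-\beta a}$, so
$$\mathbb E\,\Lambda^2\le C\log^2N.\tag{5}$$

For $z=x+iy$ with $y\ne0$, the two interpolation identities bound $P$ from below and from above:
$$|Q(z)|=\Big|\sum_j\frac{a_jP(z)}{z-x_j}\Big|\le\frac{B\,|P(z)|}{|y|},$$
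$$|P(z)|=\Big|\sum_ja_j(z-x_j)P_j(z)\Big|\le B\,e^{(N-1)g(z)}\max_j|z-x_j|.$$
Combine these with (2). On $\Omega$, for $z$ in any fixed bounded set with $|y|\ge\delta/2$, we obtain
$$\big|\log|P(z)|-Ng(z)\big|\le C\Lambda .$$
The function $u=\log|P|-Ng$ is harmonic off the real line, and
$$2\partial_zu=W(z):=\int\frac{d\nu(t)}{z-t}.$$
Apply the derivative estimates for harmonic functions on the disc of radius $|y|/2$ about $z$. On $\Omega$, for $z$ in any fixed bounded set,
$$|W(z)|\le\frac{C\Lambda}{|y|},\qquad |W'(z)|\le\frac{C\Lambda}{y^2}\qquad\text{if }|y|\ge\delta.\tag{6}$$

**Step 5: test functions.** We use the Helffer–Sjöstrand representation. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and put
$$\tilde f(x+iy)=\big(f(x)+iyf'(x)\big)\chi(y),\qquad K=-\tfrac1\pi\,\partial_{\bar z}\tilde f .$$
Then $K$ has compact support and $|K(z)|\le C|y|$. The Cauchy–Pompeiu formula gives
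$$f(t)=\int\frac{K(z)}{z-t}\,dx\,dy,\qquad\text{and hence}\qquad Df(t,t')=\int\frac{K(z)}{(z-t)(z-t')}\,dx\,dy .$$
For real $t,t'$ we have
$$\frac{|y|}{|z-t|}\le1,\qquad\int_{\mathbb R}\frac{|y|\,dx}{|z-t|\,|z-t'|}\le\pi.\tag{7}$$
These bounds extend the formula for $Df$ to $t=t'$, by dominated convergence in $y$. They also justify Fubini's theorem, so
$$\nu(f)=\int KW\,dx\,dy,\qquad \nu(f')=-\int KW'\,dx\,dy,\qquad A(f)=\int KW^2\,dx\,dy .$$

By (7) and $|\nu|(\mathbb R)\le2N$, the strip $|y|<\delta$ contributes at most $CN^2\delta=C$ to each integral. Outside the strip we use (6) and $\int_\delta^1dy/y=2\log N$. On $\Omega$ this gives
$$|\nu(f)|\le C\Lambda,\qquad|\nu(f')|\le C\Lambda\log N,\qquad|A(f)|\le C\Lambda^2\log N .$$
On $\Omega^c$, which has exponentially small probability, all three quantities are at most $CN^2$. Taking expectations and using (5) completes the proof. ∎

## 4. Proof of (a)

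For $f\in C^1(\mathbb R)$ define
$$Tf(x)=\frac1\pi\int_\Sigma Df(x,t)\,\frac{dt}{\sigma(t)}\qquad(x\in\mathbb R).$$
We show that the solution is
$$\psi=-\frac{T\xi}{TV'} .$$
On $\Sigma$ this is the classical inversion formula for singular integrals [M], which is also used in [BLS]. We check that it works in a whole neighbourhood of $\Sigma$.

**Boundary values.** Let $\omega(z)$ be the square root of $\prod_l(z-\alpha_l^-)(z-\alpha_l^+)$ that is holomorphic off $\Sigma$ and asymptotic to $z^{n+1}$. Subscripts $\pm$ denote boundary values on $\mathbb R$ from above and below. Thus $\omega_\pm=\pm i\sigma$ on $\Sigma$. For $z\notin\Sigma$, put
$$G(z)=\int\frac{d\mu(t)}{z-t},\qquad F_f(z)=\frac{\omega(z)}\pi\int_\Sigma\frac{f(t)}{z-t}\,\frac{dt}{\sigma(t)}.$$

Let $H$ be either $1$ or $G$. Then $H/\omega$ is holomorphic off $\Sigma$ and vanishes at infinity. Apply Cauchy's formula along the lines $\operatorname{Im}z=\pm\eta$ and let $\eta\downarrow0$. The contributions off $\Sigma$ cancel, leaving
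$$\frac{H(z)}{\omega(z)}=\frac1{2\pi}\int_\Sigma\frac{H_+(t)+H_-(t)}{z-t}\,\frac{dt}{\sigma(t)}.$$
To justify the limit, note that $1/\omega(\cdot\pm i\eta)$ converges in $L^{3/2}_{\rm loc}$. Also $G(\cdot\pm i\eta)$ converges in $L^3$, by M. Riesz's theorem on the Hilbert transform, because the density of $\mu$ is in $L^3$.

Since $\operatorname{Re}G=\partial_xg$ and $g=V/2-c_V$ on $\Sigma$, we have $G_++G_-=V'$ almost everywhere on $\Sigma$. Therefore
$$F_1=1,\qquad F_{V'}=2G.$$

Using $F_1=1$ and writing $x=\operatorname{Re}z$, we get
$$F_f(z)=f(x)-\frac{\omega(z)}\pi\int_\Sigma\frac{f(x)-f(t)}{z-t}\,\frac{dt}{\sigma(t)}.$$
We have $|f(x)-f(t)|/|z-t|\le|Df(x,t)|$. By dominated convergence, $F_f$ extends continuously to each closed half-plane, and on all of $\mathbb R$
$$(F_f)_\pm=f-\omega_\pm Tf,\qquad\text{so in particular}\qquad 2G_\pm=V'-\omega_\pm TV'.\tag{8}$$
The density of $\mu$ is $-\operatorname{Im}G_+/\pi=\sigma\,TV'/(2\pi)$. By (H2), it follows that
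$$|TV'|=2\pi S_0\,\Pi\quad\text{on }\Sigma.\tag{9}$$

**Regularity of $\psi$.** The formula $Df(x,t)=\int_0^1f'(t+\theta(x-t))\,d\theta$ shows that $T\xi\in C^{r-1}(\mathbb R)$ and $TV'\in C^{p-2}(\mathbb R)$. Differentiating it and using Taylor's formula with integral remainder gives
$$(T\xi)^{(d-1)}(s)=\frac{(d-1)!}\pi\int_\Sigma\frac{\xi(t)-R_{s,d}\xi(t)}{\sigma(t)(t-s)^d}\,dt .$$
So (X2) says that the derivatives of $T\xi$ of orders $0,\dots,2k_i-1$ vanish at $s_i$. The same holds for $TV'$ by (9), because $\Sigma$ contains an interval with endpoint $s_i$.

Taylor's formula with integral remainder now gives $T\xi/\Pi\in C^{r-1-k}(\mathbb R)$ and $TV'/\Pi\in C^{p-2-k}(\mathbb R)$. By (9), the second function has no zero on some bounded open set $U\supset\Sigma$. Hence
$$\psi:=-\frac{T\xi/\Pi}{TV'/\Pi}\in C^\ell(U),\qquad \psi\,TV'=-T\xi\quad\text{on }U.$$

**The equation.** Let $G_\psi(z)=\int\psi(t)(z-t)^{-1}d\mu(t)$. For $x=\operatorname{Re}z\in U$,
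$$G_\psi(z)=\psi(x)G(z)-\int\frac{\psi(x)-\psi(t)}{z-t}\,d\mu(t).$$
By dominated convergence and (8), $G_\psi$ extends continuously to $U$ from each side, with
$$(G_\psi)_\pm=\psi\,\big(G_\pm-\tfrac12V'\big)-\Xi\psi=\tfrac12\,\omega_\pm T\xi-\Xi\psi .$$
By (8) again, $G_\psi+\frac12F_\xi$ has the same boundary value $\frac12\xi-\Xi\psi$ from both sides of $U$. It is holomorphic off $\Sigma$, so it is entire by Morera's theorem.

By (X1), the integral defining $F_\xi$ is $O(|z|^{-n-1})$ at infinity. Hence this entire function is bounded, and so it is constant. Thus $\frac12\xi-\Xi\psi$ is constant on $U$. ∎

## 5. Proof of (b) and (c)

Multiply $\psi$ by a smooth cutoff that is compactly supported in $U$ and equals $1$ near $\Sigma$. If $\xi$ is unbounded, do the same to $\xi$. By Proposition 2, this changes $\nu(\xi)$ only on an event of probability $O(e^{-cN})$. After shrinking $U$, we may therefore assume that $\psi\in C^2_c(\mathbb R)$, that $\xi$ is bounded, and that $\Xi\psi=\xi/2+c_\xi$ on $U$.

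Write $X=\nu(\xi)$ and $L=\sum_j\delta_{x_j}=N\mu+\nu$. Since $\beta>0$, the density $\rho_N$ of the ensemble is locally absolutely continuous in each variable. For $h\in C^1(\mathbb R)$, the identity $\sum_j\int\partial_j\big(\psi(x_j)h(X)\rho_N\big)=0$ reads
$$\mathbb E\Big[h(X)\Big(\big(1-\tfrac\beta2\big)L(\psi')+\tfrac\beta2\iint D\psi\,dL\,dL-\tfrac\beta2NL(\psi V')\Big)+h'(X)\,L(\psi\xi')\Big]=0.\tag{10}$$

Since $\mu$ minimizes $I$, the derivative of $I\big((\mathrm{id}+\theta\psi)_\#\mu\big)$ vanishes at $\theta=0$. That is, $\iint D\psi\,d\mu\,d\mu=\mu(\psi V')$. Expanding $L=N\mu+\nu$ therefore gives
$$\iint D\psi\,dL\,dL-NL(\psi V')=2N\nu(\Xi\psi)+A(\psi).$$
Substitute this into (10) and divide by $\beta N/2$:
$$\mathbb E\big[(X-m)h(X)-v\,h'(X)\big]=\mathbb E\big[E_0\,h(X)+E_1\,h'(X)\big],\tag{11}$$
where
$$E_0=\nu(\xi-2\Xi\psi)+\frac{(1-2/\beta)\,\nu(\psi')-A(\psi)}N,\qquad E_1=-\frac{2\,\nu(\psi\xi')}{\beta N}.$$
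The term $\nu(\xi-2\Xi\psi)$ is always $O(N)$, and it vanishes on $\Omega$ because $\nu$ has total mass zero. Both $\psi$ and $\psi\xi'$ lie in $C_c^2(\mathbb R)$. Proposition 2 thus gives
$$\mathbb E|E_0|+\mathbb E|E_1|\le C\varepsilon_N.\tag{12}$$

**Convergence in law.** Take $h(x)=e^{i\tau x}$ in (11). The characteristic function $\varphi_N$ of $X$ satisfies
$$\varphi_N'(\tau)=(im-v\tau)\varphi_N(\tau)+O\big((1+|\tau|)\varepsilon_N\big),\qquad\varphi_N(0)=1.$$
Hence $\varphi_N(\tau)\to e^{im\tau-v\tau^2/2}$ for every $\tau$. Since $|\varphi_N|\le1$, we have $v\ge0$, and Lévy's continuity theorem proves (b).

**Total variation.** Let $Z$ be a standard Gaussian. Stein's lemma [NP, Theorem 3.3.1] gives, for each continuous $\phi:\mathbb R\to[0,1]$, a $C^1$ solution of
$$h_0'(x)-xh_0(x)=\phi(x)-\mathbb E\,\phi(Z)$$
with $|h_0|\le\sqrt{\pi/2}$ and $|h_0'|\le2$. If $v>0$, take $h(x)=h_0\big((x-m)/\sqrt v\big)$ in (11). By (12),
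$$\big|\mathbb E\,\phi\big((X-m)/\sqrt v\big)-\mathbb E\,\phi(Z)\big|\le C\varepsilon_N$$
uniformly in $\phi$. This is the total variation bound.

**Laplace transform.** Let $\mathbb E_\tau$ denote expectation for the ensemble reweighted by $e^{\tau X}$. Reweighting multiplies the bound (3) by at most $e^{2|\tau|\sup|\xi|}$. So Proposition 2 and (12) also hold for $\mathbb E_\tau$, locally uniformly in $\tau$. Taking $h(x)=e^{\tau x}$ in (11) gives
$$\frac d{d\tau}\log\mathbb E\,e^{\tau X}=m+v\tau+\mathbb E_\tau[E_0+\tau E_1]=m+v\tau+O(\varepsilon_N).$$
Integrating in $\tau$ completes the proof of (c). ∎
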